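\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\PO}{\mathrm{PO}}

\title[The Banks Set and the Covering Sets]{The Cardinality of the Banks Set and the Covering Sets\\ Under Impartial Culture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an odd number $m\ge3$ of voters rank $n$ alternatives independently and uniformly at random. The Smith set of the majority tournament is known to contain all alternatives with high probability, both for fixed $m$ and in the limit $m\to\infty$. We ask how many alternatives survive its classical refinements.

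First, for $m\ge(\ln n)^{40}$, we prove that the Banks set has $\exp\bigl((\kappa+o(1))(\ln n)^{3/4}\bigr)$ elements, where $\kappa\in(1.5,4.8)$ is given by a variational formula. Thus Fey's theorem, that the Banks set of a uniformly random tournament is everything, fails under impartial culture. Next, in the same range, we show that the uncovered set and the minimal covering set omit only $n^{\sqrt3/2+o(1)}$ alternatives. Finally, for fixed $m$, we prove that almost every Pareto-optimal alternative is a Banks winner, so the Banks set and the uncovered set both have $(1+o(1))(\ln n)^{m-1}/(m-1)!$ elements.
\end{abstract}

\maketitle

\section{Introduction}
When pairwise majorities form cycles, one must still say which alternatives remain in contention. Let an odd number of voters rank the alternatives $[n]=\{1,\dots,n\}$. We write $x\to y$, and say that $x$ \emph{beats} $y$, if a majority prefers $x$ to $y$. The coarsest standard answer is the \emph{Smith set} $S$, the smallest nonempty set whose members beat all other alternatives. Since $S$ can be very large, the theory of tournament solutions has developed a hierarchy of finer answers; see the survey~\cite{BBH}. We study three of its central members.

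\begin{definition}
The \emph{uncovered set} $\UC$ consists of the alternatives that reach every other alternative by a directed path of length at most two~\cite{Mil80}. For $B\subseteq[n]$, a member $x$ of $B$ \emph{covers $y$ in $B$} if $x\to y$ and no $z\in B$ satisfies $y\to z\to x$. The set $B$ is a \emph{covering set} if the alternatives covered in $B$ are exactly those outside $B$. The \emph{minimal covering set} $\MC$ is the unique smallest covering set~\cite{Dut}.
\end{definition}

\begin{definition}
The \emph{Banks set} $\BA$ consists of the top elements of inclusion-maximal transitive subtournaments~\cite{Ban}. Equivalently, $y\in\BA$ if and only if $y$ is the top of a transitive set $T$ such that no alternative beats every member of $T$.
\end{definition}

Let $\PO$ be the set of Pareto-optimal alternatives, that is, those to which no other alternative is unanimously preferred. It is standard that
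\[
\BA\cup\MC\subseteq\UC\subseteq S\cap\PO .
\]
These sets also measure the power of an agenda setter. Under the amendment procedure, the alternatives that can be made to win form the Smith set if voters are sincere~\cite{Mil77}, and the Banks set if voters are strategic~\cite{Ban}.

\subsection{The Probabilistic Model}
Under \emph{impartial culture}, each of $m$ voters independently draws a uniformly random ranking. Bell~\cite{Bel} showed that $S=[n]$ with high probability when $m\to\infty$ first and then $n\to\infty$. Berchenko and Liu~\cite{BL} recently proved the same for each fixed $m\ge3$, with the sharp rate of convergence. They settled conjectures from~\cite{Liu}, where the question arose in the aggregation of human feedback for language models. So in this model the Smith set rules out nothing, and it is natural to ask the following.
\begin{center}
\emph{Under impartial culture, how far down the hierarchy must one go before majority comparisons single out a small top tier, and how small is that tier?}
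\end{center}

The existing theory concerns tournaments with independent arcs. If all arcs are oriented by fair coins, the whole hierarchy collapses: with high probability $\BA=[n]$ by a theorem of Fey~\cite{Fey}, and $\MC=[n]$ by a theorem of Scott and Fey~\cite{SF}. Saile and Suksompong~\cite{SS} treated the Smith set and the uncovered set for independent biased arcs, and named the Banks set and the minimal covering set among the next cases to study. Arcs produced by voters are not independent. Simulations by Brandt and Seedig~\cite{BrS} found that most solutions are much more selective in voter models, including impartial culture, than the fair-coin theorems suggest. To our knowledge, the asymptotic size under impartial culture was not known for any of $\UC$, $\MC$ and $\BA$.

\subsection{Main Results}
Let $\Phi$ be the standard normal distribution function and put $K=-\ln\Phi$. Call a locally finite measure $\nu$ on $[0,\infty)$ \emph{blocking} if
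\begin{equation}\label{eq:block}
\int K(w-u)\,\d\nu(w)\ge u\qquad\text{for all }u\ge0 .
\end{equation}
For $\gamma\ge0$, call it \emph{$\gamma$-feasible} if every measure $\nu'\le\nu$ with bounded support satisfies
\begin{equation}\label{eq:feas}
\int(w-\gamma)\,\d\nu'(w)\ge\frac12\iint K(|w-w'|)\,\d\nu'(w)\,\d\nu'(w').
\end{equation}
Define
\[
\gamma_*=\sup\{\gamma:\text{some blocking measure is $\gamma$-feasible}\},
\qquad \kappa=2^{5/4}\sqrt{\gamma_*}.
\]
Lemma~\ref{lem:var} shows that $1.5<\kappa<4.8$. Our first two theorems concern large electorates. They allow $m$ to grow arbitrarily fast, so they include Bell's regime.

\begin{theorem}\label{thm:banks}
Let $m=m(n)\ge(\ln n)^{40}$ be odd. With high probability,
\[
|\BA|=\exp\bigl((\kappa+o(1))(\ln n)^{3/4}\bigr).
\]
\end{theorem}

So the Banks set is smaller than every power of $n$ and larger than every power of $\ln n$. The upper bound also applies to every refinement of the Banks set, such as the tournament equilibrium set~\cite{Sch}. The covering solutions behave in the opposite way.

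\begin{theorem}\label{thm:cover}
Let $m=m(n)\ge(\ln n)^{40}$ be odd. With high probability, $S=[n]$, and
\[
n-|\UC|=n^{\sqrt3/2+o(1)},\qquad n-|\MC|=n^{\sqrt3/2+o(1)}.
\]
\end{theorem}

Hence the Scott--Fey theorem survives in an approximate form, while Fey's does not. An agenda setter facing sincere voters can elect any of the $n$ alternatives, but one facing strategic voters can elect only $n^{o(1)}$ of them.

For a fixed electorate, the regime of~\cite{BL}, the Pareto set is already small. We show that the Banks set removes almost nothing more.

\begin{theorem}\label{thm:fixed}
Fix an odd $m\ge3$. With high probability, $|\PO\setminus\BA|=o\bigl((\ln n)^{m-1}\bigr)$. Consequently, each of $|\BA|$, $|\UC|$ and $|\PO|$ equals
\[
(1+o(1))\frac{(\ln n)^{m-1}}{(m-1)!}.
\]
\end{theorem}

Two cases remain open. We do not treat electorates that grow but are smaller than $(\ln n)^{40}$; the exponent $40$ has not been optimized. For fixed $m$, we obtain only an upper bound on $|\MC|$.

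Section~\ref{sec:gauss} compares the majority tournament with a Gaussian model. Sections~\ref{sec:banks}, \ref{sec:cover} and~\ref{sec:fixed} prove Theorems~\ref{thm:banks}, \ref{thm:cover} and~\ref{thm:fixed}, respectively. The technical lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Notation}
Throughout, $L=\ln n$ and $b=\sqrt{2L}$. Limits are taken as $n\to\infty$, and ``with high probability'' means with probability tending to one. We write $s_+=\max\{s,0\}$.

As in~\cite{Sau,BL}, we generate the rankings from independent uniform scores $X_{ij}\in(0,1)$, for $i\in[n]$ and $j\in[m]$. Voter $j$ prefers alternatives with lower scores.

The function $K$ is positive, decreasing and convex, with
\[
K(0)=\ln2,\qquad K'(0)=-\sqrt{2/\pi},\qquad K(1)>\tfrac16,\qquad K(-1)<2 .
\]
We also use $|K'(s)|=O(1+|s|)$ and, for $s\ge0$,
\[
K(s)\le e^{-s^2/2},\qquad s^2/2\le K(-s)\le s^2/2+O(\ln(2+s)).
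\]

\section{A Gaussian Comparison}\label{sec:gauss}
In Sections~\ref{sec:gauss}--\ref{sec:cover} we assume $m\ge L^{40}$. Define the \emph{depth} of alternative $i$ by
\[
u_i=b+\sqrt{12/m}\,\sum_{j=1}^m\bigl(X_{ij}-\tfrac12\bigr).
\]
The best alternatives will have depth near $0$, typical ones near $b$, and the worst near $2b$.

Let $h(s,s')=\operatorname{sgn}(s'-s)-2(s'-s)$. If one argument of $h$ is fixed and the other is uniform on $(0,1)$, then $h$ is uniform on $(-1,1)$. Summing over voters gives
\begin{equation}\label{eq:arc}
x\to z\iff u_z-u_x+Z_{xz}>0,
\qquad Z_{xz}=\sqrt{3/m}\,\sum_{j=1}^m h(X_{xj},X_{zj}).
\end{equation}
For fixed $n$ and $m\to\infty$, the variables $u_i-b$ and $Z_{xz}$ with $x<z$ become independent standard normals. This is the well-known Gaussian description of impartial culture; see for example~\cite{HMRZ}. In the limit, an alternative of depth $u$ beats $z$ with probability $\Phi(u_z-u)$. We need a version that remains accurate for very rare events.

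A \emph{window} is a subinterval of $[0,2b+1]$ of length at least $L^{-3}$. A \emph{short window at $u$} is a window of length exactly $L^{-3}$ that contains $u$.

Let $T$ be a set of at most $L^2$ alternatives. A \emph{test on $T$} is a condition on a further alternative that is a conjunction of at most $L^2$ clauses. Each clause is a disjunction of one or two statements of the form ``beats $z$'' or ``loses to $z$'', with $z\in T$. Let $\pi_F(u)$ be the probability of passing the test $F$ when each $z\in T$ is beaten independently with probability $\Phi(u_z-u)$. Since $n=e^{b^2/2}$, the Gaussian prediction for the number of alternatives with depth in $I$ that pass $F$ is
\begin{equation}\label{eq:mu}
\mu(I,F)=\frac1{\sqrt{2\pi}}\int_I e^{bu-u^2/2}\,\pi_F(u)\,\d u .
\end{equation}

Suppose that $F$ is satisfiable and all depths involved lie in $[-1,2b+1]$. Then the logarithm of the integrand has derivative $O(L^{5/2})$. So the integrand is constant, up to a factor $1+o(1)$, on each interval of length $L^{-3}$. In particular, if $I$ is a short window at $u$ and $F$ says ``beats all of $T_1$ and loses to all of $T_2$'' for disjoint $T_1,T_2$, then
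\begin{equation}\label{eq:short}
\ln\mu(I,F)=bu-\frac{u^2}2-\sum_{z\in T_1}K(u_z-u)-\sum_{z\in T_2}K(u-u_z)+O(\ln L).
\end{equation}

For $U$ uniform on $(0,1)$, put $g_1(s)=\E[(U-\frac12)h(U,s)]$ and $g_2(s,s')=\E[h(U,s)h(U,s')]$. Call a set of alternatives \emph{regular} if its depths lie in $[-1,2b+1]$ and
\[
\Bigl|\sum_j g_1(X_{zj})\Bigr|\le L^4\sqrt m,\qquad
\Bigl|\sum_j g_2(X_{zj},X_{z'j})\Bigr|\le L^4\sqrt m
\]
for every member $z$ and every other member $z'$.

\begin{lemma}\label{lem:one}
Condition on the scores of a regular set $T$ with $|T|\le L^2$, and let $x\notin T$. Uniformly over such $T$, over tests $F$ on $T$, and over intervals $I\subseteq[-1,2b+1]$ of length at least $L^{-4}$,
\[
n\,\P(u_x\in I\text{ and $x$ passes }F)=(1+o(1))\,\mu(I,F).
\]
The same holds if the event also requires $T\cup\{x\}$ to be regular. Moreover, with high probability $[n]$ is regular and all depths lie in $[0,2b]$.
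\end{lemma}

\begin{lemma}\label{lem:ext}
With high probability, the following holds for all sets $T$ with $|T|\le L^2$, all tests $F$ on $T$ and all windows $I$. The number $N(I,F)$ of alternatives outside $T$ that have depth in $I$ and pass $F$ satisfies
\[
\tfrac13\mu(I,F)-L^4\le N(I,F)\le3\mu(I,F)+L^4 .
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lem1}. Lemma~\ref{lem:one} lets us compute moments by revealing alternatives one at a time. In such computations we count only regular configurations, which loses nothing when $[n]$ is regular.

\section{A Variational Bound}\label{sec:banks}
We first explain the exponent $3/4$. There are $e^{\Theta(b)}$ alternatives at each fixed positive depth. To stop all of them from beating it entirely, a transitive set needs order $b$ members of bounded depth; this is condition~\eqref{eq:block}. An alternative $y$ of large depth $v$ beats only about an $e^{-v^2/2}$ fraction of the alternatives of bounded depth. If $v^2/2=\gamma b$, then~\eqref{eq:feas} is the condition for the required set to exist among those that $y$ beats. So Banks winners extend to depth $\sqrt{2\gamma_*b}$, and there are $e^{\Theta(b^{3/2})}$ alternatives down to that depth.

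\begin{lemma}\label{lem:var}
We have $0.43\le\gamma_*\le4$. For every $0<\gamma<\gamma_*$, there are $\eta>0$ and a $\gamma$-feasible measure $\nu$ with finite support in $(0,\infty)$ such that
\begin{equation}\label{eq:strict}
\int K(w-u)\,\d\nu(w)\ge u+\eta\qquad\text{for all }u\ge0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:trans}
Fix $\gamma>0$. With high probability, both of the following hold.
\begin{enumerate}
\item[(i)] For every integer $0\le k\le2b$, each transitive set with depths in $[k,k+1]$ has at most $20(k+1)b$ members.
\item[(ii)] Suppose that $u_y\ge\sqrt{2\gamma b}$ and that $y$ beats every member of a transitive set $T$ whose depths are at most $b^{1/10}$. Then
\[
b\sum_{z\in T}(u_z-\gamma)-\sum_{\{z,z'\}\subseteq T}K(|u_z-u_{z'}|)\ge-b^{1.9},
\]
where the second sum is over pairs of distinct members.
\end{enumerate}
\end{lemma}

These lemmas are proved in Section~\ref{sec:lem2}. Note that $b\sqrt{2\gamma_*b}=\kappa L^{3/4}$.

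\subsection{Proof of the Upper Bound in Theorem~\ref{thm:banks}}
Fix $\gamma>\gamma_*$. By Lemma~\ref{lem:ext}, at most $\exp\bigl((1+o(1))b\sqrt{2\gamma b}\bigr)$ alternatives have depth below $\sqrt{2\gamma b}$. It therefore suffices to show that, for large $n$, no Banks winner is deeper than this whenever the conclusions of Lemmas~\ref{lem:one}, \ref{lem:ext} and~\ref{lem:trans} hold.

Suppose that this fails for infinitely many $n$. For each such $n$, take $y$ with $u_y\ge\sqrt{2\gamma b}$ and a transitive set $T$, all beaten by $y$, such that no alternative beats all of $T\cup\{y\}$. Put
\[
\nu_n=\frac1b\sum_{z\in T}\delta_{u_z}.
\]
Lemma~\ref{lem:trans}(i) gives $\nu_n([k,k+1])\le20(k+1)$ for all $k$, and $|T|=O(b^3)=o(L^2)$. Along a subsequence, $\nu_n$ converges vaguely to a locally finite measure $\nu$. We show that $\nu$ is blocking and $\gamma$-feasible, contrary to $\gamma>\gamma_*$.

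Fix $u\ge0$. No alternative in a short window at $u$ beats all of $T\cup\{y\}$, so Lemma~\ref{lem:ext} gives $\mu\le3L^4$ for this window and test. Since $K(u_y-u)\le\ln2$ for large $n$, equation~\eqref{eq:short} yields
\[
\int K(w-u)\,\d\nu_n(w)\ge u-o(1).
\]
The function $K(w-u)$ decays like a Gaussian in $w$, while the masses $\nu_n([k,k+1])$ grow at most linearly. Hence the integrals converge, and $\nu$ satisfies~\eqref{eq:block}.

Next, let $f\colon[0,\infty)\to[0,1]$ be continuous with compact support. There are subsets of $T$, with depths in the support of $f$, whose scaled counting measures converge to $f\nu$. For instance, keep each $z$ with probability $f(u_z)$. Apply Lemma~\ref{lem:trans}(ii) to these subsets and divide by $b^2$. In the limit we obtain~\eqref{eq:feas} for $\nu'=f\nu$. Every $\nu'\le\nu$ with bounded support has a density in $[0,1]$ with respect to $\nu$. Approximating this density in $L^1(\nu)$ gives~\eqref{eq:feas} in general, and the upper bound follows.

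\subsection{Proof of the Lower Bound in Theorem~\ref{thm:banks}}
Fix $0<\gamma<\gamma_1<\gamma_*$. Take $\nu$ and $\eta$ from Lemma~\ref{lem:var}, applied with $\gamma_1$. List each atom $w$ of $\nu$ exactly $\lfloor b\,\nu(\{w\})\rfloor$ times, obtaining $w_1\le\dots\le w_t$ with $t=\Theta(b)$. Fix short windows $I_p$ at $w_p$, and a short window $I_0$ at $\sqrt{2\gamma b}$.

By Lemma~\ref{lem:ext}, $\exp\bigl((1+o(1))b\sqrt{2\gamma b}\bigr)$ alternatives have depth in $I_0$. We show that almost all of them are Banks winners. Letting $\gamma\uparrow\gamma_*$ then finishes the proof.

\medskip\noindent\emph{Step 1: finding a transitive set.}
Condition on the scores of an alternative $y$ such that $\{y\}$ is regular and $v=u_y\in I_0$. A \emph{chain} is a sequence of distinct alternatives $z_1,\dots,z_t$ such that
\begin{itemize}
\item $u_{z_p}\in I_p$ and $y\to z_p$ for all $p$;
\item $z_p\to z_q$ whenever $p<q$;
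\item $\{y,z_1,\dots,z_t\}$ is regular.
\end{itemize}
Let $N$ be the number of chains. For $J\subseteq[t]$, put
\[
M_J=\prod_{p\in J}\frac{e^{bw_p-w_p^2/2}\,\Phi(w_p-v)}{\sqrt{2\pi}\,L^3}
\prod_{\substack{p,q\in J\\ p<q}}\Phi(w_q-w_p).
\]
Applying Lemma~\ref{lem:one} $t$ times gives $\E N=e^{o(b)}M_{[t]}$.

We have $\Phi(w_p-v)\ge\Phi(-v)\ge e^{-\gamma b-O(\ln L)}$. Apply $\gamma_1$-feasibility to the measure $\frac1b\sum_{p\in J}\delta_{w_p}\le\nu$. It shows that, for some constant $c>0$,
\begin{equation}\label{eq:MJ}
\ln M_J\ge|J|\bigl((\gamma_1-\gamma)b-O(\ln L)\bigr)\ge cb|J| .
\end{equation}

Disjoint pairs of chains contribute at most $(\E N)^2$ to $\E N^2$, by independence. Now consider pairs in which the members of the second chain that also lie in the first occupy exactly the positions $J\ne\varnothing$. Given the first chain, there are at most $t^{|J|}$ ways to fill those positions. Reveal the remaining members of the second chain one at a time. Their constraints involve only $y$ and the second chain, so Lemma~\ref{lem:one} applies. These pairs therefore contribute at most $\E N\cdot t^{|J|}e^{o(b)}M_{[t]}/M_J$. By~\eqref{eq:MJ},
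\[
\frac{\E N^2}{(\E N)^2}\le1+e^{o(b)}\sum_{s\ge1}t^{2s}e^{-cbs}=1+o(1).
\]
Thus $\P(N>0)\to1$, uniformly in the scores of $y$. By Markov's inequality, with high probability all but an $o(1)$ fraction of the alternatives with depth in $I_0$ have a chain.

\medskip\noindent\emph{Step 2: few challengers remain.}
Assume the conclusions of Lemmas~\ref{lem:one} and~\ref{lem:ext}. Let $y$ have a chain, and put $T=\{y,z_1,\dots,z_t\}$. A \emph{challenger} is an alternative that beats all of $T$. By~\eqref{eq:strict}, uniformly for $0\le u\le2b$,
\[
\sum_{p=1}^tK(u_{z_p}-u)\ge(b-O(1))(u+\eta)-o(1)=bu+\eta b-O(u+1).
\]
The factor $e^{-u^2/2}$ in~\eqref{eq:mu} absorbs the error term. So the predicted number of challengers is $O(e^{-\eta b})$, and by Lemma~\ref{lem:ext} there are at most $2L^4$ of them.

\medskip\noindent\emph{Step 3: removing the challengers.}
Fix a constant $W>1+\max\{w_t,\ \gamma+\nu([0,\infty))\ln2\}$ and a short window at $W$. The \emph{pool} consists of the alternatives in this window that lose to every member of $T$. We will repeatedly append a member of the pool to the bottom of $T$. As long as only $O(\ln L)$ members have been appended, \eqref{eq:short} shows that the predicted size $\mu$ of the pool satisfies
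\[
\ln\mu\ge bW-\gamma b-t\ln2-O(\ln L)\ge b/2 .
\]

For a challenger $x$, adding the requirement ``beats $x$'' multiplies this prediction by at least $\Phi(-W-1)$. By Lemma~\ref{lem:ext}, at least a fraction $c'=\Phi(-W-1)/10$ of the pool beats $x$. By averaging, some member of the pool beats at least a fraction $c'$ of the challengers, and we append it. The set $T$ stays transitive with top $y$, and the number of challengers is multiplied by at most $1-c'$. After $O(\ln L)$ steps there are none, so $y\in\BA$. This completes the proof of Theorem~\ref{thm:banks}.

\section{An Expansion Argument}\label{sec:cover}
Like Scott and Fey~\cite{SF}, we show that a covering set cannot cover the rest unless it is very large. Here the growth has to be driven downward through the depths. Put
\[
\theta=\frac{1+\sqrt3}2,\qquad\text{so that}\qquad1-(\theta-1)^2=\frac{\sqrt3}2 .
\]
Fix a small $\varepsilon>0$. By Lemma~\ref{lem:ext}, the number of alternatives deeper than $(\theta-\varepsilon)b$ is $n^{\sqrt3/2+O(\varepsilon)}$. So is the number in a short window at $(\theta+\varepsilon)b$. Since $\MC\subseteq\UC$, it suffices to show that the former group contains all alternatives outside $\MC$, and that most of the latter group lies outside $\UC$.

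\subsection{Proof of the Upper Bounds in Theorem~\ref{thm:cover}}
Assume the conclusions of Lemmas~\ref{lem:one} and~\ref{lem:ext}, and let $B=\MC$.

\medskip\noindent\emph{Step 1: each $x\in B$ covers in $B$ at most $4e^{23b/24}$ alternatives of depth at most $1$.}
Let $A=\{x\}\cup\{z\in B:z\to x\}$. No member of $B$ beats all of $A$, because such a member would itself lie in $A$. No $y\notin B$ does so either, because the member of $B$ that covers $y$ would then beat all of $A$.

On the other hand, any set of at most $b/4$ alternatives is beaten entirely by some alternative. This follows from Lemma~\ref{lem:ext} and~\eqref{eq:short} with $u=1$, since $K(-1)<2$. Hence $|A|>b/4$.

An alternative covered by $x$ in $B$ loses to all of $A$. Test this against $\lceil b/4\rceil$ members of $A$ on the window $[0,1]$. The prediction is at most $e^b\Phi(1)^{b/4}\le e^{23b/24}$, and Lemma~\ref{lem:ext} gives the claim.

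\medskip\noindent\emph{Step 2: at most $e^{0.98b}$ alternatives of depth at most $1$ lie outside $B$.}
Suppose not. Assign to each of them a member of $B$ that covers it in $B$. By Step~1, at least $e^{b/50}$ different members of $B$ are used. Let $x_1,\dots,x_r$ be the $r=\lceil L^{3/2}\rceil$ deepest of these, and let $w$ be the least of their depths. Choose an alternative $y_i$ assigned to each $x_i$. These $2r$ alternatives are distinct.

Every other used member $z$ of $B$ has depth at most $w$ and passes the test
\[
F:\quad\text{there is no $i$ with }y_i\to z\to x_i .
\]
For $0\le u\le w+1$ we have $\pi_F(u)\le(1-\Phi(-1)^2)^r=o(1/n)$. So $\mu([0,w+1],F)=o(1)$. By Lemma~\ref{lem:ext}, at most $2L^4$ alternatives of depth at most $w$ pass $F$, a contradiction.

\medskip\noindent\emph{Step 3: $B$ contains every alternative of depth at most $(\theta-\varepsilon)b$.}
Let $y\notin B$ have depth $v$, and let $x$ cover it in $B$. Then every $z$ with $y\to z\to x$ lies outside $B$. For $1\le w\le b$, equation~\eqref{eq:short} shows that the predicted number $\mu$ of such $z$ in the window $[w-L^{-3},w]$ satisfies
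\begin{equation}\label{eq:witness}
\ln\mu\ge w(b-w)-\tfrac12(v-w)_+^2-O(\ln L).
\end{equation}

If $v\le\sqrt b/10$, take $w=1$. Then $\ln\mu>0.99b$, and Lemma~\ref{lem:ext} contradicts Step~2. So $B$ contains all alternatives of depth at most $\sqrt b/10$.

Put $\omega=(3+\sqrt3)/6$. Suppose that $B$ contains all alternatives of depth at most $w$, where $\sqrt b/10\le w\le\omega b$. If $v\le w+1$, then~\eqref{eq:witness} and Lemma~\ref{lem:ext} produce a $z\in B$ with $y\to z\to x$, which is impossible. By induction, $B$ contains all alternatives of depth at most $\omega b$.

Finally take $w=\omega b$, so that $w(b-w)=b^2/6$. Since $\omega+1/\sqrt3=\theta$, the right side of~\eqref{eq:witness} is at least a positive multiple of $b^2$ whenever $v\le(\theta-\varepsilon)b$. We reach the same contradiction, which proves the upper bounds.

\medskip
It also follows that $S=[n]$. Indeed, let $y$ be any alternative, so that $u_y\le2b$. By~\eqref{eq:short}, the predicted number of alternatives in a short window at $1.2b$ that lose to $y$ is at least $\exp(0.16b^2-O(\ln L))$. So $y$ beats one of them. That alternative lies in $\MC\subseteq\UC$, so $y$ reaches every alternative in at most three steps.

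\subsection{Proof of the Lower Bounds in Theorem~\ref{thm:cover}}
Let $v=(\theta+\varepsilon)b$. Condition on a regular pair $x,y$ with $0\le u_x\le1$ and $u_y$ in a short window at $v$. By Lemma~\ref{lem:one}, the expected number of $z$ with depth in $[0,2b]$ and $y\to z\to x$ is at most
\[
\exp\Bigl(\max_w\bigl[w(b-w)-\tfrac12(v-w)_+^2\bigr]+O(b)\Bigr)
=\exp\Bigl(\frac{(b+v)^2}6-\frac{v^2}2+O(b)\Bigr).
\]
Since $1+\theta=\sqrt3\,\theta$, this is at most $n^{-c}$ for some $c=c(\varepsilon)>0$. Similarly, given a regular $x$ with $0\le u_x\le 1$, an alternative in this window beats $x$ with conditional probability at most $n^{-c}$.

The expected number of alternatives with depth in $[0,1]$ is at most $e^b=n^{o(1)}$. By Markov's inequality, with high probability only an $o(1)$ fraction of the alternatives in the window reach any alternative of depth at most $1$ within two steps. Alternatives of depth at most $1$ exist by Lemma~\ref{lem:ext}. So the rest of the window lies outside $\UC$, and the proof of Theorem~\ref{thm:cover} is complete.

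\section{A Geometric Construction}\label{sec:fixed}
In this section $m=2\ell-1\ge3$ is fixed, and we identify an alternative $x$ with its score vector $(x_1,\dots,x_m)$. Write $V(x)=\prod_jx_j$. In logarithmic coordinates the Pareto set resembles the simplex of the divide-the-dollar game, and Banks sets in such continuous spaces were studied by Penn~\cite{Pen}. Our argument works directly with the random points.

Put $D=m^2+m+4$. Call $y\in\PO$ \emph{typical} if $y_j\le L^{-D}$ for all $j$, and no other alternative $x$ satisfies $x_j\le(1+1/L)y_j$ for all $j$. The following lemma is proved in Section~\ref{sec:lem3}.

\begin{lemma}\label{lem:cube}
The expected number of Pareto-optimal alternatives that are not typical is $O_m(L^{m-2}\ln L)$. Moreover, with high probability:
\begin{enumerate}
\item[(i)] $|\PO|\le L^m$;
\item[(ii)] $V(x)\ge L^{-m}/n$ for every alternative $x$;
\item[(iii)] every open axis-parallel box in $[0,1]^m$ of volume at least $L^2/n$ contains an alternative.
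\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:fixed}}
The number $|\PO|$ has mean $(1+o(1))L^{m-1}/(m-1)!$ by~\cite{BNS} and variance $O_m(L^{m-1})$ by~\cite{BCHL}. It is therefore concentrated around its mean. Since $\BA\subseteq\UC\subseteq\PO$, it suffices to show that (i)--(iii) force every typical $y$ into the Banks set.

Let $t\le L^m$ be the number of Pareto-optimal alternatives that beat $y$. If $t=0$, then $y$ beats everything, so assume $t\ge1$. For each of these $t$ alternatives $x$, we construct an alternative $z^x$ with $y\to z^x\to x$.

Since $y$ is typical, some voter $j$ has $x_j>(1+1/L)y_j$. Since $x\to y$ and $\ell\ge2$, some voter $i\ne1$ has $x_i<y_i$, and necessarily $i\ne j$. Choose a set $M_x$ of $\ell$ voters that contains $1$ and $j$ but not $i$. For $k\in M_x$, define an interval
\[
J^x_j=\bigl(y_j,\min\{x_j,\tfrac12\}\bigr),\qquad J^x_k=(0,x_k/2)\quad(k\ne j).
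\]
The interval $J^x_j$ has length at least $x_j/(2L)$.

Next, shrink each of the $t$ intervals $J^x_1$ by a factor $2t$ so that they become pairwise disjoint. To do this, treat them in order of increasing length and cut each into $2t$ equal open pieces. Every piece chosen earlier meets at most two of the new pieces, so some piece is free.

Let $r(x)\in[t]$ be the position of the shrunken interval $J^x_1$, counted from the left. For the $\ell-1$ voters $k\notin M_x$, put
\[
J^x_k=\Bigl(\frac12+\frac{r(x)-1}{2t},\ \frac12+\frac{r(x)}{2t}\Bigr).
\]
Since $i\notin M_x$ and $x_i<L^{-D}$, property (ii) gives $\prod_{k\in M_x}x_k\ge V(x)/x_i\ge L^{D-m}/n$. The box $\prod_kJ^x_k$ therefore has volume at least
\[
4^{-\ell}L^{-1}t^{-\ell}\,\frac{L^{D-m}}n\ge\frac{L^2}n .
\]
By (iii), it contains an alternative $z^x$. These alternatives have three properties.
\begin{itemize}
\item $z^x\to x$, because all $\ell$ voters in $M_x$ prefer $z^x$.
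\item $y\to z^x$, because voter $j$ and the $\ell-1$ voters outside $M_x$ prefer $y$.
\item If $r(x)<r(x')$, then $z^x\to z^{x'}$. Voter $1$ prefers $z^x$. So do the $\ell-1$ voters outside $M_{x'}$, since each of them scores $z^x$ either below $\frac12$ or in an earlier interval.
\end{itemize}
Thus $y$ and the alternatives $z^x$ form a transitive set with top $y$. Any alternative that beats $y$ is equal to, or Pareto dominated by, one of the $t$ alternatives $x$. It therefore loses to $z^x$. Hence no alternative beats the whole set, and $y\in\BA$. This proves Theorem~\ref{thm:fixed}.

\section{Proofs of Technical Lemmas}\label{sec:lemmas}

\subsection{Proofs of Lemmas~\ref{lem:one} and~\ref{lem:ext}}\label{sec:lem1}
We use the following case of a theorem of Zaitsev~\cite[Theorem~1.1]{Zai}. Let $\Xi$ be a sum of independent centered random vectors in $\mathbb R^d$, each of norm at most $\tau$. Let $G$ be a centered Gaussian vector with the same covariance as $\Xi$. For a Borel set $A$ and $\lambda>0$, let $A^\lambda$ be the $\lambda$-neighborhood of $A$. Then
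\begin{equation}\label{eq:zaitsev}
\P(\Xi\in A)\le\P(G\in A^\lambda)+c_1d^{5/2}\exp\Bigl(-\frac{\lambda}{c_2d^{5/2}\tau}\Bigr),
\end{equation}
and the same holds with $\Xi$ and $G$ interchanged. Here $c_1,c_2>0$ are absolute constants.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
By summing over outcomes, we may assume that $F$ prescribes the result against every member of $T$. Then $\mu(I,F)/n\ge e^{-O(L^3)}$, so additive errors of size $e^{-L^4}$ are negligible.

The vector $\Xi=\bigl(u_x-b,(Z_{xz})_{z\in T}\bigr)$ has dimension $d\le L^2+1$. It is a sum of $m$ independent centered vectors of norm at most $\tau=\sqrt{3d/m}$. Its covariance matrix $\Sigma$ has unit diagonal, and its other entries are
\[
\frac6m\sum_jg_1(X_{zj})\qquad\text{and}\qquad\frac3m\sum_jg_2(X_{zj},X_{z'j}).
\]
Regularity and $m\ge L^{40}$ give $\|\Sigma^{1/2}-\mathrm{Id}\|\le\|\Sigma-\mathrm{Id}\|=O(L^{-14})$ in operator norm.

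Take $\lambda=L^{-6}$. The error term in~\eqref{eq:zaitsev} is then $e^{-\Omega(L^8)}$. Write $G=\Sigma^{1/2}G_0$ with $G_0$ standard normal. Then $\|G-G_0\|\le\lambda$ outside an event of probability $e^{-\Omega(L^8)}$.

By~\eqref{eq:arc}, the event in the lemma says that $\Xi$ lies in the polyhedron
\[
\bigl\{(s_0,(s_z)_{z\in T}):\ b+s_0\in I,\ \ \pm(u_z-b-s_0+s_z)>0\text{ for }z\in T\bigr\},
\]
with the signs prescribed by $F$. Its standard Gaussian measure is exactly $\mu(I,F)/n$. Up to negligible errors, the desired probability lies between the standard Gaussian measures of the two polyhedra obtained by tightening and by relaxing every constraint by $4\lambda$.

These changes multiply each factor $\Phi(\cdot)$ in the integrand by $1+O(\lambda b)$, and there are at most $L^2$ such factors. Moving the endpoints of $I$ changes the integral by a factor $1+O(\lambda L^4)$, because the integrand is nearly constant on intervals of length $L^{-4}$. Both effects are $1+o(1)$, which proves the estimate.

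The functions $g_1$ and $g_2(\cdot,s')$ are bounded by $1$ and have mean zero. By Hoeffding's inequality, each regularity condition involving $x$ fails with conditional probability at most $2e^{-L^8/2}$. This gives the second claim. It also shows that, with high probability, these conditions hold for all alternatives and all pairs.

Finally, the expected number of depths in $[-1,0]$ is $O(1/b)$, by the estimate with $T=\varnothing$. The inequality $\E e^{s(U-1/2)}\le e^{s^2/24}$ gives $\P(u_x<-1)\le e^{-(b+1)^2/2}=o(1/n)$. Depths above $2b$ are handled by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Divide $[0,2b+1]$ into $O(L^5)$ equal parts of length at most $L^{-4}$. Every window contains, and is contained in, an interval with endpoints on this grid whose prediction differs by a factor $1+o(1)$. So it suffices to treat such intervals. The number of triples $(T,F,I)$ is then $e^{O(L^3)}$.

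Given the scores of a regular $T$, the variable $N(I,F)$ is binomial. By Lemma~\ref{lem:one}, its mean is $\bar N=(1+o(1))\mu(I,F)$. By Chernoff's bounds, it lies outside $[\bar N/2-L^4,\,2\bar N+L^4]$ with probability at most $2e^{-L^4/4}$. A union bound completes the proof, since $[n]$ is regular with high probability.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:var} and~\ref{lem:trans}}\label{sec:lem2}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $a=\sqrt{\pi/2}$, and let $\nu$ be a single atom of mass $a$ at $w=a\ln2$. Convexity gives $K(s)\ge\ln2-s/a$. Hence $aK(w-u)\ge u$, so $\nu$ is blocking. It is $\gamma$-feasible for $\gamma=\frac12a\ln2>0.43$.

Now let $\nu$ be $\gamma$-feasible. Applying~\eqref{eq:feas} to the restrictions of $\nu$ to $[0,\gamma)$ and to $[k,k+1]$ shows that
\[
\nu([0,\gamma))=0,\qquad\nu([k,k+1])\le\frac{2(k+1)}{K(1)}\le12(k+1).
\]
If $\gamma\ge4$, it follows that
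\[
\int K(w-1)\,\d\nu(w)\le\sum_{k\ge4}12(k+1)e^{-(k-1)^2/2}<1,
\]
so $\nu$ is not blocking. Thus $\gamma_*\le4$.

For the last claim, take a blocking measure that is $(\gamma+3\delta)$-feasible for some $\delta>0$. It is supported in $[\gamma+3\delta,\infty)$. We modify it in three steps.

First translate it by $-\delta$. The result is $(\gamma+2\delta)$-feasible and satisfies~\eqref{eq:strict} with $\eta=\delta$.

Then restrict it to $[0,W]$, which preserves feasibility. Once $[0,W]$ carries some mass, the integral in~\eqref{eq:strict} grows quadratically in $u$, so only a compact range of $u$ matters. On that range the integrals are continuous in $u$ and increase with $W$. By compactness, \eqref{eq:strict} holds with $\eta=\delta/2$ for large $W$. Let $\rho$ be the total mass that remains.

Finally, round every point down to a multiple of $\delta/(1+\rho)$. This preserves~\eqref{eq:strict}, because $K$ is decreasing. Since $|K'|\le1$ on $[0,\infty)$, it changes the difference of the two sides of~\eqref{eq:feas} by at most $\delta$ times the mass of $\nu'$. So the rounded measure is $\gamma$-feasible.
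\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
(i) Let $t=\lceil20(k+1)b\rceil$, and reveal a transitive sequence of length $t$ from the top down. By Lemma~\ref{lem:one}, the expected number of choices for its $p$th member is at most $e^{b(k+1)}\Phi(1)^{p-1}$. The expected number of regular sequences is therefore at most
\[
\exp\bigl(t\,[\,b(k+1)-(t-1)/12\,]\bigr)\le e^{-t}.
\]
Summing over $k$ proves (i).

(ii) Put $W=b^{1/10}$ and $t=|T|$. By (i) we may assume $t=O(b^{1.2})$. If $t\le b^{0.6}$, the inequality is trivial, so assume $t>b^{0.6}$.

Tile the range of depths with short windows. Specify the window of $y$ and the windows of the members of $T$, listed in their transitive order. This can be done in $e^{O(t\ln L)}$ ways. Let the windows be at $v$ and $w_1,\dots,w_t$. By Lemma~\ref{lem:one}, the expected number of regular configurations with these windows is at most
\[
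\exp\Bigl(bv-\frac t2(v-W)^2+b\sum_pw_p-\sum_{p<q}K(|w_p-w_q|)+O(t)\Bigr).
\]
The function $bv-\frac t2(v-W)^2$ is decreasing for $v\ge\sqrt{2\gamma b}-1$, because $t>b^{0.6}$. On this range it is at most
\[
O(b^{3/2})-t\gamma b+O(tW\sqrt b)=-t\gamma b+O(b^{1.8}).
\]
So any choice of windows that admits a violation of (ii) has expected count at most $\exp(-b^{1.9}+O(b^{1.8}))$. Summing over $t$ and over the choices of windows gives $o(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cube}}\label{sec:lem3}
A product of $d$ independent uniform variables is at most $s\le1$ with probability $s\sum_{k<d}(\ln\frac1s)^k/k!$. Taking $d=m$ and $s=L^{-m}/n$, a union bound proves (ii). The same formula gives, for $s\ge1$,
\[
Q_d(s):=\int_{[0,1]^d}e^{-s\,y_1\cdots y_d}\,\d y=O_d\Bigl(\frac{(1+\ln s)^{d-1}}s\Bigr).
\]
An alternative at $y$ is Pareto optimal with probability at most $e^{-(n-1)V(y)}$. Hence $\E|\PO|\le nQ_m(n-1)=O_m(L^{m-1})$, and Markov's inequality gives (i).

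The expected number of Pareto-optimal $y$ with $y_1>L^{-D}$ is at most
\[
n\int_{L^{-D}}^1Q_{m-1}\bigl((n-1)y_1\bigr)\,\d y_1=O_m(L^{m-2}\ln L),
\]
and the same bound holds for each coordinate. The box $\prod_j[0,(1+1/L)y_j]$ exceeds $\prod_j[0,y_j]$ in volume by $O_m(V(y)/L)$. So the probability that $y$ is Pareto optimal while the larger box contains another alternative is
\[
O_m\bigl(nV(y)/L\bigr)\,e^{-(n-2)V(y)}=O_m(1/L)\,e^{-nV(y)/2}.
\]
These alternatives contribute $O_m(n\,Q_m(n/2)/L)=O_m(L^{m-2})$ in expectation. This proves the bound on the number of alternatives that are not typical.

For (iii), round the sides of the box inward to multiples of $n^{-2}$. The rounded box has volume at least $L^2/(2n)$, so it is empty with probability at most $e^{-L^2/2}$. There are at most $n^{4m}$ rounded boxes, and a union bound finishes the proof. \qed

\end{document}
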